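\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
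\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\title[Supersymmetric Drinfeld--Sokolov hierarchies]{A short proof that supersymmetric Drinfeld--Sokolov hierarchies are bi-Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Carpentier and Suh associated commuting Lax equations to an odd differential operator with values in a loop superalgebra, and showed that they reduce to a bi-Hamiltonian hierarchy on a generalized SUSY W-algebra. We give a short proof of both theorems under the original hypotheses. One gauge covariance identity yields the generators of the W-algebra, the gradients of the Hamiltonians and their involutivity. The proof needs no master formula, no comparison of dressing transformations and no zero curvature computation. We illustrate it with $\mathfrak{osp}(2|2)$.
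\end{abstract}

\maketitle

\section{Introduction}

Drinfeld and Sokolov \cite{DS} obtained bi-Hamiltonian hierarchies by putting a first order differential operator into two normal forms. Gauge fixing produces the phase space, whose functions form a classical W-algebra, and dressing produces the Hamiltonians. Their construction was widely generalized, for instance in \cite{BDHM}. De Sole, Kac and Valeri \cite{DKV} recast it in the language of Poisson vertex algebras (PVAs) developed in \cite{BDK}; see also \cite{DJKV}.

\vskip 2mm

Odd Lax operators, which lead to supersymmetric equations, were studied by Inami and Kanno \cite{IK} and by Delduc and Gallot \cite{DG}. For a large class of such operators, Carpentier and Suh \cite{CS} proved that the equations are Hamiltonian for two compatible supersymmetric PVA (SUSY PVA) brackets in the sense of Heluani and Kac \cite{HK}. The purpose of this paper is to give a simpler proof of their result. We first recall the setting.

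\vskip 2mm

Let $\g=\bigoplus_{k\in\ZZ}\g_k$ be a finite dimensional graded Lie superalgebra over $\CC$, with an even nondegenerate supersymmetric invariant form $(\,|\,)$ pairing $\g_k$ with $\g_{-k}$. Its subspaces will always be graded both by degree and by parity. Fix a subalgebra $\n\subset\g_{>0}$, an ideal $\m$ of $\n$ and a complement $\fb_-$ of $\m$ in $\g$, and put $\fb=\m^\perp$. Fix odd elements $f\in\g_{-i}$ and $s\in\g_j$ with $i,j>0$. In $\hat\g=\g(\!(z^{-1})\!)$, put $\Lambda=f+zs$ and $\Lambda^2=\frac12[\Lambda,\Lambda]$. The hypotheses are:
\begin{enumerate}
\item[(A-1)] $\g_{\geq i}\subset\m$;
\item[(A-2)] $[f,\n]\subset\fb$;
\item[(A-3)] $\ad f$ is injective on $\n$;
\item[(A-4)] $[s,\n]=0$;
\item[(A-5)] $\hat\g=\cK\oplus\cI$, where $\cK=\ker\ad(\Lambda^2)$ and $\cI=\im\ad(\Lambda^2)$.
\end{enumerate}
Let $\cZ$ be the center of $\cK$, and choose $V$ with $\fb=V\oplus[f,\n]$.

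\vskip 2mm

A bar denotes reversal of parity and $D$ is an odd derivation. The superalgebra of differential polynomials $\cP(\overline\g)=S(\CC[D]\otimes\overline\g)$ carries the affine SUSY PVA brackets
\begin{equation}\label{affine}
\begin{split}
\{\bar a{}_\chi\bar b\}_1&=(-1)^{p(a)}\big(\overline{[a,b]}+\chi(a|b)\big),\\
\{\bar a{}_\chi\bar b\}_2&=(-1)^{p(a)+1}(s|[a,b]).
\end{split}
\end{equation}
Let $\cP=S(\CC[D]\otimes\overline\fb_-)$. Let $\pi:\cP(\overline\g)\to\cP$ be the differential homomorphism which fixes $\cP$ and sends $\bar m$ to $(f|m)$ for $m\in\m$. The generalized W-algebra and its two brackets are
\begin{equation}\label{W}
\begin{gathered}
\cW=\{\phi\in\cP \mid \pi\{\bar n{}_\chi\phi\}_1=0\text{ for all }n\in\n\},\\
\{\phi{}_\chi\psi\}^{\cW}_k=\pi\{\phi{}_\chi\psi\}_k,\qquad k=1,2.
\end{gathered}
\end{equation}

Give $z$ the degree $-i-j$, so that $\Lambda$ has degree $-i$ and $\cK,\cI$ are graded. For a graded subspace $\fa\subset\hat\g$ and a differential superalgebra $R$, we write $\fa_R$ for the space of series $\sum_{k\geq k_0}x_k$ with $x_k\in\fa_k\otimes R$. For odd $\cQ\in\hat\g_R$ and even $E\in(\hat\g_{>0})_R$, define $\cL(\cQ)$ and $\cQ^E$ by
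\[
\cL(\cQ)=D+\cQ+\Lambda,\qquad e^{\ad E}\cL(\cQ)=\cL(\cQ^E).
\]
The universal Lax operator is $\cL=\cL(\cQ_u)$, where $\cQ_u=\sum_\alpha q^\alpha\otimes\bar q_\alpha$ for homogeneous bases of $\fb$ and $\fb_-$ with $(q^\alpha|q_\beta)=\delta_{\alpha\beta}$. Every odd $\cQ\in\fb_R$ is the image of $\cQ_u$ under a unique differential homomorphism $\cP\to R$, which we write $\phi\mapsto\phi(\cQ)$.

As we show in Section \ref{Sec:gauge}, there are unique even elements $U\in\n_\cP$ and $T\in(\cI_{>0})_\cP$ such that
\begin{equation}\label{forms}
\cQ^c:=\cQ_u^U\in V_\cP,\qquad K:=\cQ_u^T\in\cK_\cP .
\end{equation}
For $C\in\cZ$, of either parity, put
\begin{equation}\label{defs}
M_C=e^{-\ad T}C,\qquad \rho_C=(K|C),\qquad h_C=\rho_C(\cQ^c).
\end{equation}
Here the form extracts the constant term in $z$. Let $M_C^+$ be the part of $M_C$ which is polynomial in $z$. The main theorems of \cite{CS} read as follows.

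\begin{theorem}\label{thm1}
For $C\in\cZ$ we have $[M_C^+,\cL]\in\fb\otimes\cP$, so that the equation
\begin{equation}\label{lax}
\frac{d\cL}{dt_C}=[M_C^+,\cL]
\end{equation}
defines a derivation of $\cP$ supercommuting with $D$. It is Hamiltonian:
\[
\frac{d\phi}{dt_C}=-\{h_{zC}{}_\chi\phi\}_2|_{\chi=0},\qquad\phi\in\cP .
\]
The functionals $\tint h_C$, $C\in\cZ$, are in involution for the second bracket, and the equations \eqref{lax} are pairwise compatible.
\end{theorem}

Thus the Lax equations and the Hamiltonian equations of the $\tint h_C$ form the same family, up to the relabelling $C\mapsto-zC$ that is also made in \cite[Section 4]{CS}.

\begin{theorem}\label{thm2}
The algebra $\cW$ is a superalgebra of differential polynomials in $\dim\g-\dim\m-\dim\n$ variables, and it contains every $h_C$. For $C\in\cZ$ and $\phi\in\cW$,
\begin{equation}\label{biham}
\{h_C{}_\chi\phi\}^{\cW}_1|_{\chi=0}=\{h_{zC}{}_\chi\phi\}^{\cW}_2|_{\chi=0}.
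\end{equation}
The functionals $\tint h_C\in\cW/D\cW$ are in involution for both brackets. Hence the bi-Hamiltonian equations given by \eqref{biham} are pairwise compatible, and each has all the $\tint h_{C'}$, $C'\in\cZ$, as integrals of motion.
\end{theorem}

Our proof rests on Lemma \ref{cov}, which is obtained by applying $e^{\ad E}$ to a commutator $[\delta-B,\cL]$ with $\delta$ a derivation. For $E=U$ it shows that the coefficients of $\cQ^c$ lie in $\cW$. For $E=T$ it gives the variation of $\tint\rho_C$ under $\delta$. We then make three choices of $\delta$. The derivative along the path from $\cQ_u$ to $\cQ^c$ gives $\tint h_C=\tint\rho_C$. The flow of a linear test functional gives both Hamiltonian flows of $h_C$. The flow \eqref{lax} gives involutivity, and compatibility follows from the Jacobi identity.

\vskip 2mm

The only earlier proof of these theorems that we know is the one in \cite{CS}. The following parts of it are no longer needed:
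\begin{itemize}
\item the super master formula, and the resulting expressions for the brackets of arbitrary functionals;
\item the dressing of $\cL^2$ and its transfer to $\cL$;
\item the comparison of two dressings through the Baker--Campbell--Hausdorff formula;
\item the computation of the variational derivative of $h_C$ by partial derivatives;
\item the zero curvature proof that the flows commute.
\end{itemize}
The third and fourth steps also occur in the non-supersymmetric treatment \cite{DKV}, which ends with the Lenard--Magri scheme. Delduc and Gallot \cite[Section 2]{DG} outline a parallel construction for even $C$ and one $r$-matrix bracket, using the modified Yang--Baxter equation. They state the gradient formula without proof. We use neither the Lenard--Magri scheme nor an $r$-matrix.

\vskip 2mm

The individual tools are classical, and our contribution is the shorter route through them. The two normal forms, the role of $M_C$ as a gradient and the conservation of $\tint\rho_C$ along Lax flows go back to \cite{DS}. Dressing the odd operator directly, using that $\ad\Lambda$ is invertible on $\cI$, is taken from \cite{DG}. Deducing involutivity from invariance under conjugation is the idea of the Adler--Kostant--Symes scheme; see \cite{Ad}. The description of W-algebras by gauge invariants in the PVA setting is due to \cite{DKV,CS}. Pairing currents with test functions is a standard device of field theory.

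\vskip 2mm

Section \ref{Sec:PVA} fixes conventions, Section \ref{Sec:red} treats the reduction, and Section \ref{Sec:hier} proves the theorems. Section \ref{Sec:ex} contains an example.

\section{SUSY Poisson vertex algebras and Hamiltonian equations}\label{Sec:PVA}

\subsection{SUSY PVAs}
A \emph{differential superalgebra} is a unital supercommutative associative superalgebra $R$ with an odd derivation $D$. The quotient map $R\to R/DR$ is denoted by $\tint$. A derivation is \emph{evolutionary} if it supercommutes with $D$. On a superalgebra of differential polynomials, such a derivation can be freely prescribed on the generators. Elements and derivations are assumed to have a definite parity.

\begin{definition}[\cite{HK}]
A \emph{SUSY PVA} is a differential superalgebra $R$ with an odd bilinear map $\{a{}_\chi b\}=\sum_{n\geq0}\chi^n a_{(n)}b\in R[\chi]$ such that
\begin{align*}
\{Da{}_\chi b\}&=\chi\{a{}_\chi b\},\qquad
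\{a{}_\chi Db\}=(-1)^{p(a)+1}(D+\chi)\{a{}_\chi b\},\\
\{a{}_\chi b\}&=(-1)^{p(a)p(b)}\textstyle\sum_n(-D-\chi)^n\,b_{(n)}a,\\
\{a{}_\chi bc\}&=\{a{}_\chi b\}c+(-1)^{p(b)p(c)}\{a{}_\chi c\}b,\\
\{a{}_\chi\{b{}_\gamma c\}\}&=(-1)^{p(a)+1}\{\{a{}_\chi b\}{}_{\chi+\gamma}c\}
+(-1)^{(p(a)+1)(p(b)+1)}\{b{}_\gamma\{a{}_\chi c\}\}.
\end{align*}
Here $\chi$ is an odd indeterminate with $D\chi+\chi D=-2\chi^2$, and $\gamma$ is a second one anticommuting with $\chi$. The four lines are sesquilinearity, skew-symmetry, the Leibniz rule and the Jacobi identity.
\end{definition}

\begin{example}
The first bracket in \eqref{affine} is that of the current SUSY Lie conformal algebra of \cite{HK}. Its extension by the Leibniz rules is the affine SUSY PVA $\cP(\overline\g)$. This is the structure presupposed by the theorems, and it is all that we take as known. The shift $\bar a\mapsto\bar a+\epsilon(s|a)$, $\epsilon\in\CC$, turns it into $\{\,{}_\chi\,\}_1-\epsilon\{\,{}_\chi\,\}_2$. So the second bracket is a SUSY PVA bracket compatible with the first. Being constant on generators, it restricts to $\cP$.
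\end{example}

\subsection{Hamiltonian equations and test variables}
In a SUSY PVA, put $X_h=\{h{}_\chi\,\cdot\,\}|_{\chi=0}$. Setting $\chi=\gamma=0$ in the axioms shows that $X_h$ is an evolutionary derivation of parity $p(h)+1$, that it depends only on $\tint h$, and that
\begin{equation}\label{zero}
\tint X_ab=(-1)^{p(a)p(b)}\tint X_ba,\qquad [X_a,X_b]=(-1)^{p(a)+1}X_{X_ab}.
\end{equation}
The functionals $\tint a$ and $\tint b$ are \emph{in involution} if $\tint X_ab=0$, that is, if $\tint b$ is an integral of motion of $X_a$. By \eqref{zero}, their Hamiltonian equations are then \emph{compatible}: $[X_a,X_b]=0$.

Let $R\langle r\rangle$ be obtained from $R$ by adjoining a free differential variable $r$, even or odd. The derivation $D$ preserves the polynomial degree in $r,Dr,\dots$. On a nonzero element of degree one, it raises the order of the highest derivative of $r$ by exactly one. Therefore, for $u,c_n\in R$,
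\begin{equation}\label{fund}
\tint ur=0\ \Longrightarrow\ u=0,\qquad
\textstyle\sum_n(-D)^n(c_nr)=0\ \Longrightarrow\ \text{all }c_n=0 .
\end{equation}
We extend the brackets \eqref{affine} to $\cP(\overline\g)\langle r\rangle$ by giving $r$ zero bracket with everything. Then $\{\phi{}_\chi ur\}=\{\phi{}_\chi u\}r$, so for either bracket skew-symmetry gives
\begin{equation}\label{smear}
X_{ur}\phi=(-1)^{p(ur)p(\phi)}\textstyle\sum_n(-D)^n\big((\phi_{(n)}u)\,r\big).
\end{equation}

\section{SUSY Drinfeld--Sokolov reduction}\label{Sec:red}

The bracket and the form of $\g$, and every derivation $\delta$ of $R$, extend to $\hat\g_R=(\g\otimes R)(\!(z^{-1})\!)$ by the sign rule:
\begin{align*}
[az^k\otimes u,bz^l\otimes v]&=(-1)^{p(u)p(b)}[a,b]z^{k+l}\otimes uv,\\
(az^k\otimes u|bz^l\otimes v)&=(-1)^{p(u)p(b)}\delta_{k+l,0}\,(a|b)\,uv,\\
\delta(az^k\otimes u)&=(-1)^{p(\delta)p(a)}az^k\otimes\delta u .
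\end{align*}
We write $a$ for $a\otimes1$, and we compute in the Lie superalgebra $\operatorname{Der}R\ltimes\hat\g_R$, where $[\delta,x]=\delta x$. For even $E\in(\hat\g_{>0})_R$, the series $e^{\ad E}$ is finite in each degree. It is an automorphism of this Lie superalgebra and preserves the form on $\hat\g_R$. Invariance of the form and integration by parts give
\begin{equation}\label{parts}
\tint([x,L]|y)=\tint(x|[L,y]),\qquad x,y\in\hat\g_R,\quad L\in\CC D+\hat\g_R .
\end{equation}

Taking orthogonals in $\g_{\geq i}\subset\m\subset\g_{>0}$, and using invariance with $[\n,\m]\subset\m$ and $[s,\m]=0$, we get
\begin{equation}\label{incl}
\n\subset\fb\subset\g_{>-i},\qquad[\n,\fb]\subset\fb,\qquad[\g,s]\subset\fb .
\end{equation}
Also $[\n,\Lambda]=[\n,f]\subset\fb$, and hence $[\n_R,\cL(\cQ)]\subset\fb_R$ for $\cQ\in\fb_R$. Finally $(f|\fb_-)=0$ by (A-1), so $\pi(\bar c)=(\cQ_u+f|c)$ for all $c\in\g$.

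\subsection{The generalized W-algebra}
For completeness, we recall the usual reason why \eqref{W} defines compatible SUSY PVA brackets. Consider the bracket $\{\,{}_\chi\,\}_1-\epsilon\{\,{}_\chi\,\}_2$ and the differential ideal $\cJ=\ker\pi$, which is generated by the elements $\bar m-(f|m)$. For $n\in\n$, the map $\{\bar n{}_\chi\,\cdot\,\}$ is independent of $\epsilon$ by (A-4). It sends $\cJ$ into $\cJ[\chi]$, since $\{\bar n{}_\chi\bar m\}=\pm\overline{[n,m]}\in\cJ$ by (A-2). So $\pi^{-1}(\cW)$ is the differential subalgebra of all $u$ with $\{\overline\n{}_\chi u\}\subset\cJ[\chi]$. Since $\m\subset\n$, such $u$ satisfy $\{u{}_\chi\cJ\}\subset\cJ[\chi]$. The Jacobi identity now shows that $\pi^{-1}(\cW)$ is closed under the bracket. Thus the bracket descends to $\cW\simeq\pi^{-1}(\cW)/\cJ$ for every $\epsilon$.

\vskip 2mm

Extend $\pi$ by $\pi(r)=r$. For $h\in\cP(\overline\g)\langle r\rangle$ and $k=1,2$, the formula
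\[
X^k_h\phi=\pi\{h{}_\chi\phi\}_k|_{\chi=0}
\]
defines an evolutionary derivation of $\cP\langle r\rangle$ which kills $r$. The first identity in \eqref{zero} holds for $X^k$ on $\cP\langle r\rangle$, as one sees by applying $\pi$. Write
\[
\cL=\cL_1-z\cL_2,\qquad \cL_1=D+\cQ_u+f,\qquad\cL_2=-s .
\]
The next lemma is the only link we need between the $\chi$-brackets and the Lax operator.

\begin{lemma}\label{test}
Let $a\in\g$, let $r$ have the parity of $a$, and put $A=a\otimes r$.
\begin{enumerate}
\item For $y\in\fb_-\otimes\cP$ we have $(X^k_{\bar ar}\cQ_u|y)=([\cL_k,A]|y)$.
\item If $a\in\n$, then $X^1_{\bar ar}\cQ_u=[\cL,A]$. An element of $\cP$ lies in $\cW$ if and only if it is killed by $X^1_{\bar ar}$ for all $a\in\n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By linearity we may take $y=b\in\fb_-$, so that the left side is $X^k_{\bar ar}\bar b$. As $\bar ar$ is odd, \eqref{smear} and \eqref{affine} give
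\[
X^1_{\bar ar}\bar b=(b|a)Dr-(\cQ_u+f|[b,a])\,r,\qquad X^2_{\bar ar}\bar b=(s|[b,a])\,r .
\]
These agree with the right side, because $([D,A]|b)=(b|a)Dr$ and $([x,A]|b)=-(x|[b,a])\,r$ for $x\in\g\otimes\cP$.

(2) Both $X^1_{\bar ar}\cQ_u$ and $[\cL,A]=[\cL_1,A]$ take values in $\fb$, which is dual to $\fb_-$. So they are equal by (1). For $\phi\in\cP$, \eqref{smear} and \eqref{fund} show that $X^1_{\bar ar}\phi=0$ if and only if $\pi\{\phi{}_\chi\bar a\}_1=0$. By skew-symmetry, this is the condition in \eqref{W}.
\end{proof}

\subsection{Gauge transformations of Lax operators}\label{Sec:gauge}
Both normal forms \eqref{forms} come from the same induction.

\begin{lemma}\label{normal}
Let $\fa\subset\hat\g_{>0}$ and $\fv\subset\fc\subset\hat\g_{>-i}$ be graded subspaces. Suppose that $\ad\Lambda$ is injective on $\fa$ and that
\[
\fc=\fv\oplus[\fa,\Lambda],\qquad\fa+[\fa,\fc]\subset\fc .
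\]
Let $\cQ\in\fc_R$ be odd. Then $\cQ^E\in\fc_R$ for every even $E\in\fa_R$, and $\cQ^E\in\fv_R$ for exactly one such $E$.
\end{lemma}

\begin{proof}
The first claim holds because $\ad E$ sends $\cL(\cQ)$ and $\fc_R$ into $\fc_R$. For $k\geq1$, the component of $\cQ^E$ of degree $k-i$ is $[E_k,\Lambda]$ plus a term depending only on $\cQ$ and $E_1,\dots,E_{k-1}$. Exactly one choice of $E_k$ puts this component in $\fv_R$.
\end{proof}

The triple $(\fa,\fv,\fc)=(\n,V,\fb)$ satisfies the hypotheses by (A-3), (A-4) and \eqref{incl}. It gives $U$. By (A-5), $(\ad\Lambda)^2=\ad(\Lambda^2)$ is bijective on $\cI$. Hence $\ad\Lambda$, which preserves $\cI$, maps $\cI_k$ bijectively onto $\cI_{k-i}$. So the triple $(\cI_{>0},\cK_{>-i},\hat\g_{>-i})$ satisfies the hypotheses too, and it gives $T$.

\begin{remark}
In \cite{CS}, $T$ is defined by the condition that $e^{\ad T}$ sends $\frac12[\cL,\cL]$ into $D^2+\Lambda^2+\cK_\cP$. Squaring $\cL(K)$ shows that our $T$ satisfies it. So $M_C$ and $h_C$ in \eqref{defs} are the same as in \cite{CS}.
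\end{remark}

\begin{lemma}\label{cov}
Let $\cQ\in\hat\g_R$ be odd and $E\in(\hat\g_{>0})_R$ even. Let $\delta$ be an evolutionary derivation of $R$, and let $B\in\hat\g_R$ have the parity of $\delta$. Then
\begin{equation}\label{key}
e^{\ad E}\big(\delta\cQ-[B,\cL(\cQ)]\big)=\delta(\cQ^E)-[S,\cL(\cQ^E)]
\end{equation}
for some $S\in\hat\g_R$, which lies in $\n_R$ if $E$ and $B$ do.
\end{lemma}

\begin{proof}
Define $S$ by $e^{\ad E}(\delta-B)=\delta-S$. It lies in the stated space because $[E,\delta]=-\delta E$. Now apply $e^{\ad E}$ to the identity $[\delta-B,\cL(\cQ)]=\delta\cQ-[B,\cL(\cQ)]$.
\end{proof}

\subsection{The W-algebra and the canonical form}
Let $\tau$ be an even variable with $D\tau=0$. The polynomial path $\cQ_\tau=\cQ_u^{\tau U}\in\fb\otimes\cP[\tau]$ goes from $\cQ_u$ at $\tau=0$ to $\cQ^c$ at $\tau=1$, and
\begin{equation}\label{path}
\frac{d\cQ_\tau}{d\tau}=[U,\cL(\cQ_\tau)].
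\end{equation}

\begin{proposition}\label{inv}\hfill
\begin{enumerate}
\item Let $\cQ\in\fb_R$ be odd. Let $\delta$ be an evolutionary derivation of $R$ with $\delta\cQ=[N,\cL(\cQ)]$, where $N\in\n_R$ has the parity of $\delta$. Then $\delta(\phi(\cQ))=0$ for all $\phi\in\cW$.
\item The differential homomorphism $\sigma:\phi\mapsto\phi(\cQ^c)$ is a projection of $\cP$ onto $\cW$. In particular $\cW\cap D\cP=D\cW$.
\item The coordinates of $\cQ^c$ in a homogeneous basis of $V$ freely generate the differential superalgebra $\cW$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $\delta$ is even. Otherwise, adjoin to $R$ an odd $\theta$ with $D\theta=\delta\theta=0$, and replace $\delta,N$ by $\theta\delta,\theta N$. Write $N=\sum_\alpha n_\alpha\otimes r_\alpha$ with $p(r_\alpha)=p(n_\alpha)$. For all $\phi\in\cP$,
\[
\delta(\phi(\cQ))=-\textstyle\sum_\alpha\big(X^1_{\bar n_\alpha r}\phi\big)\big|_{\cQ_u=\cQ,\ r=r_\alpha}.
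\]
Indeed, both sides obey the Leibniz rule in $\phi$ and commute with $D$, and they agree on generators by Lemma \ref{test}(2). By the same lemma the right side vanishes on $\cW$.

(2) For $\phi\in\cW$, part (1) and \eqref{path} show that $\phi(\cQ_\tau)$ is independent of $\tau$. Hence $\sigma\phi=\phi$.

To see that $\sigma(\cP)\subset\cW$, let $\delta=X^1_{\bar nr}$ with $n\in\n$, acting on $R=\cP\langle r\rangle$. In \eqref{key} take $\cQ=\cQ_u$, $E=U$ and $B=-n\otimes r$. The left side vanishes by Lemma \ref{test}(2), so $\delta\cQ^c=[S,\cL(\cQ^c)]$ with $S\in\n_R$. If $S$ had a lowest nonzero component $S_k$, the part of degree $k-i$ of this equation would put $[S_k,f]$ in $V_R\cap[\n,f]_R=0$, contrary to (A-3). So $S=0$ and $\delta\cQ^c=0$. Thus $\delta$ kills $\sigma(\cP)$, and Lemma \ref{test}(2) gives the inclusion. Finally, if $Du\in\cW$, then $Du=\sigma(Du)=D(\sigma u)\in D\cW$.

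(3) These coordinates generate $\sigma(\cP)=\cW$. Take an odd $\cQ\in V_R$ whose coordinates are free differential variables. By the uniqueness in Lemma \ref{normal}, evaluation at $\cQ$ sends $\cQ^c$ to $\cQ$. So the coordinates of $\cQ^c$ satisfy no relation.
\end{proof}

\section{The SUSY Drinfeld--Sokolov hierarchy}\label{Sec:hier}

\subsection{Variation of the Hamiltonians}
Let $C\in\cZ$. It commutes with $D$, with $K$ and with $\Lambda\in\cK$. Hence $[\cL(K),C]=0$, and applying $e^{-\ad T}$ gives $[\cL,M_C]=0$.

\begin{proposition}\label{var}
Let $\cQ\in\fb_R$ be odd, and let $\delta$ and $B$ be as in Lemma \ref{cov}. Then
\[
\tint\delta\big(\rho_C(\cQ)\big)=\tint\big(\delta\cQ-[B,\cL(\cQ)]\,\big|\,M_C(\cQ)\big).
\]
In particular, $\tint\delta(\rho_C(\cQ))=0$ whenever $\delta\cQ=[B,\cL(\cQ)]$.
\end{proposition}

\begin{proof}
Take $E=T(\cQ)$ in \eqref{key}, so that $\cQ^E=K(\cQ)$, and pair both sides with $C$. Since $e^{\ad E}$ preserves the form,
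\[
\big(\delta\cQ-[B,\cL(\cQ)]\,\big|\,M_C(\cQ)\big)=\delta\big(\rho_C(\cQ)\big)-\big([S,\cL(K(\cQ))]\,\big|\,C\big).
\]
By \eqref{parts}, the last term has integral $\tint(S|[\cL(K(\cQ)),C])=0$.
\end{proof}

\begin{corollary}\label{same}
We have $h_C\in\cW$ and $h_C-\rho_C\in D\cP$.
\end{corollary}

\begin{proof}
First, $h_C=\sigma\rho_C\in\cW$. By \eqref{path} and Proposition \ref{var}, $\frac{d}{d\tau}\rho_C(\cQ_\tau)$ lies in $(D\cP)[\tau]$. Integrate from $\tau=0$ to $\tau=1$.
\end{proof}

\subsection{Hamiltonian equations on $\cP$}
Let $M_C^0$ be the constant term of $M_C$ in $z$, and decompose it as
\[
M_C^0=G_C+N_C,\qquad G_C\in\fb_-\otimes\cP,\quad N_C\in\m\otimes\cP .
\]
In the equality $[M_C^+,\cL]=[M_C^+-M_C,\cL]$, the left side has no negative power of $z$ and the right side has no positive power. So each side equals its constant term. The coefficient of $z^{-1}$ in $M_C$ is $M^0_{zC}$, whence
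\begin{equation}\label{const}
[M_C^+,\cL]=[M_C^0,\cL_1]=[M_{zC}^0,\cL_2]\in\fb\otimes\cP .
\end{equation}
The inclusion holds because $[\g,s]\subset\fb$.

\begin{proposition}\label{flows}
For $C\in\cZ$ we have
\[
X^1_{h_C}\cQ_u=-[M_C^+,\cL]+[N_C,\cL],\qquad X^2_{h_{zC}}\cQ_u=-[M_C^+,\cL].
\]
\end{proposition}

\begin{proof}
Since $[N_C,s]=[N_{zC},s]=0$, equation \eqref{const} gives
\[
[G_C,\cL_1]=[M_C^+,\cL]-[N_C,\cL],\qquad[G_{zC},\cL_2]=[M_C^+,\cL].
\]
As $z\cZ=\cZ$, it follows that $[G_C,\cL_k]\in\fb\otimes\cP$ for all $C$ and $k$. It remains to prove that $X^k_{h_C}\cQ_u=-[G_C,\cL_k]$.

Let $a\in\fb_-$ and $A=a\otimes r$ be as in Lemma \ref{test}. Then $(\cQ_u|A)=\bar ar$ is odd, and $h_C$ has parity $p(C)+1$. Therefore
\begin{align*}
\tint(X^k_{h_C}\cQ_u|A)=\tint X^k_{h_C}(\bar ar)
&=-(-1)^{p(C)}\tint X^k_{\bar ar}h_C\\
&=-(-1)^{p(C)}\tint(X^k_{\bar ar}\cQ_u|G_C)\\
&=-(-1)^{p(C)}\tint([\cL_k,A]|G_C)\\
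&=-\tint([G_C,\cL_k]|A).
\end{align*}
The first line is the skew-symmetry in \eqref{zero}. The second is Proposition \ref{var} with $B=0$, together with Corollary \ref{same} and $(\fb|\m)=0$. The third is Lemma \ref{test}(1). The fourth uses the supersymmetry of the form, $[\cL_k,A]$ being odd, and then \eqref{parts}.

By \eqref{fund}, the element $X^k_{h_C}\cQ_u+[G_C,\cL_k]$ of $\fb\otimes\cP$ is orthogonal to every $a\in\fb_-$. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Equation \eqref{lax} is well defined by \eqref{const}, and $d/dt_C=-X^2_{h_{zC}}$ by Proposition \ref{flows}. Proposition \ref{var} with $\delta=d/dt_C$ and $B=M_C^+$, together with Corollary \ref{same}, gives
\[
\tint X^2_{h_{zC}}h_{C'}=0\qquad\text{for all }C,C'\in\cZ .
\]
As $z\cZ=\cZ$, all the $\tint h_C$ are in involution. By \eqref{zero} their Hamiltonian derivations supercommute, on $\cP$ and even on $\cP(\overline\g)$.
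\end{proof}

\subsection{Bi-Hamiltonian equations on $\cW$}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion follows from Proposition \ref{inv}(3) and Corollary \ref{same}, since $\dim V=\dim\g-\dim\m-\dim\n$.

By Proposition \ref{flows}, the derivation $X^1_{h_C}-X^2_{h_{zC}}$ sends $\cQ_u$ to $[N_C,\cL]$, and $N_C\in\n\otimes\cP$. By Proposition \ref{inv}(1) it vanishes on $\cW$. This is \eqref{biham}.

By \eqref{biham} and Theorem \ref{thm1},
\[
X^1_{h_C}h_{C'}=X^2_{h_{zC}}h_{C'}\in\cW\cap D\cP=D\cW\qquad\text{for all }C,C'\in\cZ .
\]
So the $\tint h_C$ are in involution in $\cW/D\cW$ for both brackets. Compatibility follows from \eqref{zero}, applied to $\cW$.
\end{proof}

\section{Example: the first flow for $\mathfrak{osp}(2|2)$}\label{Sec:ex}

We use the data of \cite[Section 5]{CS} to show that the term $[N_C,\cL]$ in Proposition \ref{flows} can be nonzero. The Lie superalgebra $\g=\mathfrak{osp}(2|2)$ has odd generators $e_1,e_2,f_1,f_2$ which satisfy, for $k,l\in\{1,2\}$,
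\begin{gather*}
[e_k,f_l]=\delta_{kl}h_k,\qquad (e_k|f_l)=-2\delta_{kl},\\
[h_k,e_l]=2(1-\delta_{kl})e_l,\qquad[h_k,f_l]=-2(1-\delta_{kl})f_l .
\end{gather*}
Put $e_3=[e_1,e_2]$ and $f_3=[f_1,f_2]$. Grade $\g$ by $\deg e_1=0$ and $\deg e_2=1$, and take $\m=\n=\g_1$, $f=f_2$ and $s=e_2$. Then $\Lambda^2=zh_2$, and $C=h_2$ lies in $\cZ$.

The $\cI$-component of $\cQ_u$ in degree $0$ is $\frac12(f_1\otimes\bar e_1-e_1\otimes\bar f_1)$. Since $[e_3,\Lambda]=-2e_1$ and $[z^{-1}f_3,\Lambda]=2f_1$, the first step of Lemma \ref{normal} gives
\[
T_1=-\tfrac14\big(e_3\otimes\bar f_1+z^{-1}f_3\otimes\bar e_1\big).
\]
It follows that
\[
h_C=\bar h_2,\qquad M_C^+=h_2+N_C,\qquad N_C=-\tfrac12\,e_3\otimes\bar f_1 .
\]
Directly from \eqref{affine}, $X^1_{h_C}\bar f_1=-2\bar f_1$, whereas $X^2_{h_{zC}}\bar f_1=0$ because $[s,f_1]=0$. The difference equals $([N_C,\cL]|f_1)=-2\bar f_1$, in agreement with Proposition \ref{flows}. Thus the two Hamiltonian flows differ on $\cP$, although they coincide on $\cW$. For instance, both send $\bar e_1\in\cW$ to $2\bar e_1$.

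\begin{thebibliography}{BDHM}

\bibitem[Ad]{Ad} M. Adler, \emph{On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations}, Invent. Math. \textbf{50} (1979), 219--248.

\bibitem[BDK]{BDK} A. Barakat, A. De Sole, V. G. Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. \textbf{4} (2009), 141--252.

\bibitem[BDHM]{BDHM} N. J. Burroughs, M. F. de Groot, T. J. Hollowood, J. L. Miramontes, \emph{Generalized Drinfel'd--Sokolov hierarchies II: the Hamiltonian structures}, Comm. Math. Phys. \textbf{153} (1993); arXiv:hep-th/9109014.

\bibitem[CS]{CS} S. Carpentier, U. R. Suh, \emph{Supersymmetric bi-Hamiltonian systems}, Comm. Math. Phys. \textbf{382} (2021); arXiv:1911.11843. We refer to the arXiv version.

\bibitem[DG]{DG} F. Delduc, L. Gallot, \emph{Supersymmetric Drinfeld--Sokolov reduction}, J. Math. Phys. \textbf{39} (1998); arXiv:solv-int/9802013.

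\bibitem[DJKV]{DJKV} A. De Sole, M. Jibladze, V. G. Kac, D. Valeri, \emph{Integrability of classical affine $W$-algebras}, arXiv:2007.01244.

\bibitem[DKV]{DKV} A. De Sole, V. G. Kac, D. Valeri, \emph{Classical $\mathcal W$-algebras and generalized Drinfeld--Sokolov bi-Hamiltonian systems within the theory of Poisson vertex algebras}, Comm. Math. Phys. \textbf{323} (2013); arXiv:1207.6286.

\bibitem[DS]{DS} V. G. Drinfeld, V. V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[HK]{HK} R. Heluani, V. G. Kac, \emph{Supersymmetric vertex algebras}, Comm. Math. Phys. \textbf{271} (2007); arXiv:math/0603633.

\bibitem[IK]{IK} T. Inami, H. Kanno, \emph{Lie superalgebraic approach to super Toda lattice and generalized super KdV equations}, Comm. Math. Phys. \textbf{136} (1991), 519--542.

\end{thebibliography}

\end{document}
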